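# Tight Complexity Bounds of Federated Convex Optimization: The Results and Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the min-max complexity of smooth convex stochastic optimization with intermittent communication and heterogeneous machines. There are $M$ machines and $R$ rounds, and each machine computes $K$ stochastic gradients of its own function per round. Our upper and lower bounds agree up to absolute constants in all parameters, including the gradient heterogeneity $\zeta$ and the Hessian heterogeneity $\tau$. The lower bounds hold for all randomized algorithms. They use a partitioned chain resembling the one that Han, Xie and Zhang use for finite sums. The upper bounds come from two accelerated local methods. The result closes a polynomial gap under bounded gradient heterogeneity. For identical machines, it removes the factor $\log^2M$ from the lower bound of Woodworth, Bullins, Shamir and Srebro.

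## 1 Introduction

The subject of this paper is the distributed problem

$$\min_{x\in\mathbb R^d}F(x)\triangleq\frac1M\sum_{m=1}^MF_m(x),\tag{1}$$

where each $F_m$ is convex and $H$-smooth, and $F$ has a minimizer of norm at most $B$. Machine $m$ sees only stochastic gradients of $F_m$, with variance at most $\sigma^2$. The machines communicate $R$ times, and each makes $K$ sequential queries before every communication. This is the standard model of federated learning with full participation.

Accelerated minibatch SGD spends all queries of a round at one point. Its error is $O(HB^2/R^2+\sigma B/\sqrt{MKR})$, however different the $F_m$ are. Local methods move between communications, hoping to do better when the $F_m$ are similar. Similarity is usually measured by a bound $\zeta$ on the size of $\nabla F_m-\nabla F$, or by a bound $\tau$ on its Lipschitz constant.

For identical machines, Woodworth et al. [2] found the optimal error up to a factor $\log^2M$. For $\zeta>0$, the upper and lower bounds we know of differ polynomially, even without noise [3, 4]. We show that for all $M,R\ge2$ and $K\ge1$ the optimal error is

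$$\Theta\left(\frac{HB^2}{K^2R^2}+\min\Big\{HB^2,\frac{\sigma B}{\sqrt{MKR}}\Big\}+\min\Big\{\frac{HB^2}{R^2},\ \frac{\sigma B}{\sqrt{KR}}+\min\Big\{\frac{\zeta B}{R},\frac{\tau B^2}{R^2}\Big\}\Big\}\right).\tag{2}$$

### 1.1 Contributions

1. We build a chain for intermittent communication with bidiagonal rows like those of Han, Xie and Zhang [1]. One chain is partitioned in two ways: its links among the machines, and the coordinates of each link among the samples.
2. We prove the lower bound in (2) for every randomized algorithm. There is no span assumption, no bound on the queries, and no logarithmic loss.
3. We give two local methods, with heterogeneity errors $O(\zeta B/R)$ and $O(\tau B^2/R^2)$. Their other error terms are those of $KR$ steps of accelerated SGD. Together with minibatch SGD, they attain (2).

Table 1 compares the individual terms with earlier work.

**Table 1.** The cost of limited communication. The first two terms of (2) are omitted, as are the terms of the heterogeneous bounds that vanish as $K\to\infty$.

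| Cases | Upper or lower bounds | References |
|---|---|---|
| Noise | $O(\min\{HB^2/R^2,\ \sigma B/\sqrt{KR}\})$ | [2, 9] |
| | $\Omega(\min\{HB^2/(R^2\log^2M),\ \sigma B/\sqrt{KR}\})$ | [2] |
| | $\Omega(\min\{HB^2/R^2,\ \sigma B/\sqrt{KR}\})$ | Theorem 5.2 |
| Gradient heterogeneity | $O((H\zeta^2B^4)^{1/3}/R^{2/3})$ | [3] |
| | $\tilde O(\min\{HB^2/R^2,\ \sqrt{H\zeta B^3}/R\})$ | [4] |
| | $\Omega(\min\{HB^2/R^2,\ \zeta B/R^{5/2}\})$, restricted algorithms | [4] |
| | $\Theta(\min\{HB^2/R^2,\ \zeta B/R\})$ | Theorems 5.3, 6.2 |
| Hessian heterogeneity, $\tau\le H$ | $\Theta(\tau B^2/R^2)$, exact gradients, restricted algorithms | [5, 8] |
| | $\Theta(\tau B^2/R^2)$, noisy gradients, all algorithms | Theorems 5.3, 6.3 |

### 1.2 Related Work

**Lower bounds for distributed problems.** Arjevani and Shamir [5] gave the odd and even links of a chain to different machines and proved round lower bounds under a span assumption. For nonsmooth functions whose subgradients differ by $\zeta$, they noted a bound of $\Omega(\zeta/\varepsilon)$ rounds and left its attainability open. This anticipates our term $\zeta B/R$. If heterogeneity is bounded only at the minimizer, accelerated minibatch SGD is already optimal [6], which is why we bound it everywhere. Lower bounds specific to Local SGD appear in [3, 6, 7]. Recent lower bounds for networks [19] and for affine variational inequalities [20] concern different problems.

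**Upper bounds.** Both of our methods use the accelerated stochastic step of Lan [9]. The first combines it with dual extrapolation [16], in the manner of communication sliding [10]. The second uses the gradient correction of DANE [15] and SCAFFOLD [14] inside an accelerated extragradient loop, as Kovalev et al. [8] do for exact gradients. The new point is that the smoothness, noise and heterogeneity terms are all obtained at once without loss.

**Hard instances.** Han et al. [1] partition a chain among $n$ components and count the waiting times between advances. We follow their bidiagonal form and use of residue classes, and borrow four other devices:

- flattened links along random directions [11];
- noise applied only at the front of the chain [2, 13];
- random coordinate masks, used in lower bounds for compression [21];
- a convex "wall" that hides the function from uninformed queries [12].

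Peng et al. [18] spread a hidden direction over many components in the nonconvex finite-sum setting.

### 1.3 Organization

Section 2 fixes notation, and Section 3 defines the algorithms. Section 4 builds the chain. Sections 5 and 6 prove the lower and upper bounds, and Section 7 lists open questions. Technical proofs are in the appendices.

## 2 Preliminaries

**Notation.** Norms are Euclidean, $\mathbb B$ is the closed unit ball, and $P_C$ is the projection onto a closed convex set $C$. The symbols $O,\Omega,\Theta$ hide absolute constants only. We write $F^*=\min F$ and $A_t=t(t+1)/2$. Note that $\sum_{t\le N}t^2\le NA_N$. A function is $H$-smooth if its gradient is $H$-Lipschitz.

**Definition 2.1.** Let $\zeta,\tau\in[0,\infty]$. The family $\{F_m\}$ is *$(\zeta,\tau)$-heterogeneous* if every $\nabla F_m-\nabla F$ is $\tau$-Lipschitz and

$$\frac1M\sum_{m=1}^M\|\nabla F_m(x)-\nabla F(x)\|^2\le\zeta^2\quad\text{for all }x.$$

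An infinite parameter imposes no condition.

For a compact convex set $C$ containing $0$, put

$$h_C(u)=\max_{w\in C}\big\{\langle w,u\rangle-\tfrac12\|w\|^2\big\}.$$

This function is convex and nonnegative, and $h_C(0)=0$. Its gradient is $P_C(u)$, so it is $1$-smooth.

Let $\psi(t)$ equal $0$ for $t\le0$, $t^2/2$ for $0\le t\le1$, and $t-\frac12$ for $t\ge1$. Then $\psi$ is convex and $1$-smooth, $0\le\psi'\le1$, and $\psi(t)\ge t-\frac12$.

### 2.1 Concentration Inequalities about Random Directions

**Lemma 2.2.** Let $v$ be uniform on the unit sphere of $\mathbb R^D$.

1. For fixed $u$ and $\theta>0$, we have $\mathbb P[|\langle u,v\rangle|>\theta\|u\|]\le1/(\theta^2D)$.
2. Let $q\le3D/8$. Let $w_1,\dots,w_q$ be orthonormal, where each $w_i$ is a measurable function of $\langle w_1,v\rangle,\dots,\langle w_{i-1},v\rangle$. Then $\mathbb P[\sum_i\langle w_i,v\rangle^2>\frac12]\le32/D$.

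The proof is in Appendix A.

## 3 Algorithms with Intermittent Communication

### 3.1 Discussion on Previous Definitions

The multi-round lower bounds of [3, 4, 5] restrict the iterates to directions or coordinates that the oracle has already shown. This matters here, because a machine may know part of a direction and try to exploit it. We therefore use the unrestricted model of [2, 17].

### 3.2 Our Definition

**Definition 3.1.** The oracle of machine $m$ answers a query $x$ with $g_m(x;\xi)$, where $\xi$ is drawn independently for each query. For all $x$,

$$\mathbb E\,g_m(x;\xi)=\nabla F_m(x),\qquad\mathbb E\|g_m(x;\xi)-\nabla F_m(x)\|^2\le\sigma^2.$$

An *algorithm* runs for $R$ rounds, and every machine makes $K$ queries in each round. A query is any measurable function of a shared random seed, all answers from earlier rounds, and that machine's earlier answers in the current round. The output $\hat x$ is any measurable function of the seed and all answers.

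The algorithm may know the dimension and all parameters of the problem.

## 4 Framework of Construction

**Key idea.** In [1], the rows of a bidiagonal chain are assigned to $n$ components by residue modulo $n$. Only one component can extend the known part of the chain, so each advance costs a geometric waiting time. Similarly, when odd and even links go to two classes of machines, each advance costs a round. This gives our heterogeneity terms.

For the noise term, a geometric waiting time is too weak. The luckiest of $M$ machines can cross about $\log M$ links in a round, which causes the loss in [2]. We partition coordinates instead. Each link gets a high-dimensional direction, whose coordinates are split into $n=4K$ residue classes. One sample shows one class, so even the luckiest machine sees at most a quarter of the coordinates in a round.

A machine could still open the next link by scaling up its partial estimate. To prevent this, every link gets its own wall. The wall hides the link until the query is well aligned with the direction, at any scale.

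### 4.1 Optimization Complexity

**Definition 4.1.** An *instance* consists of a dimension $d$, convex $H$-smooth functions $F_1,\dots,F_M$ on $\mathbb R^d$, and oracles as in Definition 3.1. The functions must be $(\zeta,\tau)$-heterogeneous, and $F$ must have a minimizer of norm at most $B$. The *min-max error* is

$$\mathfrak m=\inf_{\text{algorithms}}\ \sup_{\text{instances}}\ \mathbb E F(\hat x)-F^*.$$

### 4.2 The Hard Instances

Fix an integer $T\ge2$, and set

$$\theta=\frac1{8T},\qquad D=512\,MKR\,T^3.$$

Let $v_1,\dots,v_T$ be independent uniform unit vectors in $\mathbb R^D$. A point $x=(u_1,\dots,u_T)$ consists of $T$ *blocks* in $\mathbb R^D$. Put

$$s_j=\langle u_j,v_j\rangle,\qquad C_j=\{w\in\mathbb B:\langle w,v_j\rangle\le\theta\}.$$

For $1\le j<T$, define the wall $a_j$ and the row $b_j$ by

$$a_j(x)=h_{C_j}(u_j)+\theta h_{\mathbb B}(u_{j+1}),\qquad b_j(x)=s_j-s_{j+1}-1.$$

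The *links* are

$$\ell_0=\psi(4T-s_1),\qquad\ell_j=a_j+\psi(b_j-a_j)\quad(1\le j<T),\qquad\ell_T=h_{C_T}(u_T).$$

Thus an inner link is a smoothed maximum of its wall and its row. Let $G^{(0)}$ and $G^{(1)}$ be the sums of the even and odd links, and let $G=G^{(0)}+G^{(1)}$.

Call block $j$ *cold* at $x$ if $|s_j|\le\theta\|u_j\|$, and *unaligned* if $s_j\le\|u_j\|/\sqrt2$. A cold block is unaligned.

**Proposition 4.2.**

1. $G^{(0)}$ and $G^{(1)}$ are convex and $9$-smooth. Every block of their gradients has norm at most $1$.
2. $G$ has a minimizer of norm at most $4T^{3/2}$.
3. If block $T$ is unaligned at $x$, then $G(x)-\min G\ge3T/2$.

For $0\le k<T$, define the *level-$k$ truncation* of the link gradients by

$$\nabla^{[k]}\ell_j(x)=\begin{cases}\nabla\ell_j(x),&j<k,\\ (P_{C_k}u_k,\ \theta P_{\mathbb B}u_{k+1}),&j=k\ge1,\\ (P_{\mathbb B}u_j,\ \theta P_{\mathbb B}u_{j+1}),&j>k.\end{cases}$$

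The two entries occupy blocks $j$ and $j+1$, and the second is absent for $j=T$. The case $j=k=0$ will not be needed. These vectors do not depend on $v_{k+1},\dots,v_T$. The next lemma is our zero-chain property.

**Lemma 4.3.** Suppose blocks $k+1,\dots,T$ are cold at $x$. Then $\nabla\ell_j(x)=\nabla^{[k]}\ell_j(x)$ for $j\ne k$, and $b_j(x)\le a_j(x)$ for $k<j<T$. If also $k\ge1$ and block $k$ is unaligned, both conclusions hold for $j=k$.

Proposition 4.2 and Lemma 4.3 are proved in Appendix B. We use them by comparing the real run of an algorithm with an *ideal run*. The ideal run has the same seed and the same draws $\xi$, but modified answers.

**Lemma 4.4.** Consider an algorithm whose target function is $G$. Assign in advance a level in $\{0,\dots,T-1\}$ to each of the $MKR$ queries, so that no query can use an answer of higher level. Suppose that:

1. An ideal answer of level $k$ depends only on the query, its draw $\xi$, and $v_1,\dots,v_k$.
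2. There is an event of probability at least $11/12$ on which the following holds. At every query of the ideal run whose blocks above its level are cold, the real and ideal answers agree.

Then $\mathbb E[G(\hat x)-\min G]\ge T$.

*Proof.* In the ideal run, a query of level $k$ is independent of $v_{k+1},\dots,v_T$, and the output is independent of $v_T$. By Lemma 2.2(1), all these blocks are cold except with probability

$$(MKR+1)\,T\cdot\frac{64T^2}{D}\le\frac14.$$

So with probability at least $2/3$ they are cold and the event in condition 2 occurs. The two runs then coincide, by induction on the queries, and block $T$ of $\hat x$ is cold. Proposition 4.2(3) finishes the proof. ∎

All our chain instances have the objective

$$F(x)=\lambda G(x/\beta),\qquad\beta=\frac B{4T^{3/2}}.\tag{3}$$

This function is $(18\lambda/\beta^2)$-smooth and has a minimizer of norm at most $B$. Rescaling queries and answers turns an algorithm for $F$ into one for $G$. Hence, whenever Lemma 4.4 applies, some fixed choice of $v_1,\dots,v_T$ forces expected error at least $\lambda T$.

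## 5 Lower Complexity Bounds

### 5.1 Main Results

**Theorem 5.1.** Let $M,R\ge2$, $K\ge1$, $H,B>0$, $\sigma\ge0$ and $\zeta,\tau\in[0,\infty]$. Then $\mathfrak m$ has the order (2).

In particular, local steps improve on the term $HB^2/R^2$ only when two conditions hold. The noise must satisfy $\sigma\ll HB\sqrt K/R^{3/2}$, and the machines must satisfy $\zeta\ll HB/R$ or $\tau\ll H$. Assuming both kinds of similarity gains nothing over the better one.

The lower bound consists of three statements.

**Theorem 5.2.** $\displaystyle\mathfrak m\ge\min\Big\{\frac{HB^2}{288(R+1)^2},\ \frac{\sigma B}{16\sqrt{K(R+1)}}\Big\}$, even for identical machines.

**Theorem 5.3.** $\displaystyle\mathfrak m\ge\min\Big\{\frac{\min\{H,\tau\}B^2}{432(R+1)^2},\ \frac{\zeta B}{12(R+1)}\Big\}$, even for exact gradients.

**Lemma 5.4.** $\displaystyle\mathfrak m\ge\frac{HB^2}{288(KR+1)^2}$ and $\displaystyle\mathfrak m\ge\frac1{16}\min\Big\{HB^2,\frac{\sigma B}{\sqrt{MKR}}\Big\}$.

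The orders in Lemma 5.4 are known [2, 17], and Appendix C gives a proof for completeness. Since $\min\{a,b+c\}\le\min\{a,b\}+\min\{a,c\}$ for nonnegative numbers, these statements imply the lower bound in Theorem 5.1. The upper bound is proved in Section 6.

### 5.2 Construction for the Noisy Case

Let $T=R+1$ and $n=4K$, and give every machine the function (3). For $\xi\in\{1,\dots,n\}$, let $Q_\xi$ be the projection of $\mathbb R^D$ onto the coordinates congruent to $\xi$ modulo $n$.

Define the *front* $J(x)$ as the largest $j\in\{2,\dots,T\}$ such that block $j$ is not cold or $b_{j-1}(x)>a_{j-1}(x)$. Set $J(x)=1$ if there is no such $j$.

The oracle for $G$ draws $\xi$ uniformly. It returns $\nabla G(x)$, with the block $w$ in position $J(x)$ replaced by $nQ_\xi w$. This answer is unbiased. Since $\|w\|\le2$, its variance is $(n-1)\|w\|^2\le16K$. The rescaled oracle for $F$ therefore gives an instance when

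$$\lambda=\min\Big\{\frac{H\beta^2}{18},\ \frac{\sigma\beta}{4\sqrt K}\Big\}.$$

*Proof of Theorem 5.2.* The claimed bound equals $\lambda T$, so it suffices to verify the conditions of Lemma 4.4.

Give level $r$ to all queries of round $r$. An ideal answer uses $\sum_j\nabla^{[r]}\ell_j$ in place of $\nabla G$, and computes the front using only indices $j\le r$. Condition 1 holds. By Lemma 4.3, the real and ideal answers agree when blocks above $r$ are cold and block $r$ is unaligned. It remains to show that, with probability at least $11/12$, block $r$ is unaligned at every ideal query of every round $r$.

*An ideal answer in round $r$ depends on $v_r$ only through $s_r$ and $Q_\xi v_r$.* Among the truncated gradients, only links $r-1$ and $r$ involve $v_r$. Link $r-1$ involves it through $s_r$ and through a multiple of $v_r$ in block $r$. Link $r$ involves it through $P_{C_r}u_r$. This projection equals $P_{\mathbb B}u_r$ if that point lies in $C_r$, and otherwise equals

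$$\theta v_r+\min\Big\{1,\frac{\sqrt{1-\theta^2}}{\sqrt{\|u_r\|^2-s_r^2}}\Big\}(u_r-s_rv_r).$$

So $x$, $v_1,\dots,v_{r-1}$ and $s_r$ determine the ideal front and all blocks of the truncated gradient other than block $r$. They also determine scalars $\alpha,\alpha'$ such that block $r$ is $\alpha u_r+\alpha'v_r$.

If the ideal front is $r$, this block is reported as $n(\alpha Q_\xi u_r+\alpha'Q_\xi v_r)$. If the front is smaller, block $r$ is cold and $b_{r-1}\le a_{r-1}$, so the block equals $(1+\theta)P_{\mathbb B}u_r$. This proves the claim.

*One machine cannot align within a round.* Fix a machine and a round $r$. Condition on the seed, all draws $\xi$, and $v_1,\dots,v_{r-1}$. This fixes all earlier rounds of the ideal run and leaves $v_r$ uniform.

Build an orthonormal list as follows. Start with the coordinate vectors of the classes drawn by this machine in this round. There are at most $KD/n=D/4$ of them. Then process the machine's queries in order, adding block $r$ of each by Gram–Schmidt. Finally, pad the list to length $D/4+K\le3D/8$.

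By the claim, each vector in the list is determined by the inner products of $v_r$ with the preceding ones. By Lemma 2.2(2), the projection of $v_r$ onto the span of the list has norm at most $1/\sqrt2$, except with probability $32/D$. Block $r$ of each of the $K$ queries lies in this span, and is then unaligned.

A union bound over machines and rounds gives failure probability at most $32MR/D\le1/16$. ∎

### 5.3 Construction for the Heterogeneous Case

Let $T=R+1$. Split the machines into classes $0$ and $1$, of sizes $M_0=\lceil M/2\rceil$ and $M_1=\lfloor M/2\rfloor$. A machine $m$ in class $i$ receives exact gradients of

$$F_m(x)=\frac M{M_i}\,\lambda\,G^{(i)}(x/\beta).$$

The average of these functions is (3), and $1\le M/M_i\le3$. Moreover,

$$(F_m-F)(x)=\lambda\big[(M/M_i-1)G^{(i)}-G^{(1-i)}\big](x/\beta).$$

By Proposition 4.2(1), both $F_m$ and $F_m-F$ are $(27\lambda/\beta^2)$-smooth, and $\|\nabla F_m-\nabla F\|\le3\sqrt T\lambda/\beta$ everywhere. So we have an instance when

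$$\lambda=\min\Big\{\frac{\min\{H,\tau\}\beta^2}{27},\ \frac{\zeta\beta}{3\sqrt T}\Big\}.$$

*Proof of Theorem 5.3.* Again the claimed bound is $\lambda T$. In round $r$, give a machine of class $i$ the level $k\in\{r-1,r\}$ with $k\not\equiv i\pmod2$. Answers from earlier rounds have level at most $r-1$, so this assignment is admissible.

The ideal answer uses the level-$k$ truncations of the machine's links. The machine does not hold link $k$. By Lemma 4.3, its real and ideal answers therefore agree whenever the blocks above $k$ are cold. Lemma 4.4 applies. ∎

## 6 Upper Complexity Bounds

All methods below use one recursion. Given $x_0=z_0$, directions $d_t$, anchors $y_t$ and weights $\mu_t\ge0$, set for $t=1,\dots,N$

$$\begin{aligned}q_t&=(A_{t-1}x_{t-1}+tz_{t-1})/A_t,\\ z_t&=\arg\min_z\Big\{t\langle d_t,z\rangle+\frac{t\mu_t}2\|z-y_t\|^2+\frac\gamma2\|z-z_{t-1}\|^2\Big\},\\ x_t&=(A_{t-1}x_{t-1}+tz_t)/A_t.\end{aligned}\tag{4}$$

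The oracle is queried at $q_t$. Note that $x_t=A_t^{-1}\sum_{i\le t}iz_i$ for $t\ge1$.

**Lemma 6.1.** Let $\varphi$ be convex and $H$-smooth on a Euclidean space, and let $\gamma\ge4H$. Suppose $d_t=\nabla\varphi(q_t)+p_t+e_t$, where, given the past, $e_t$ has mean zero and second moment at most $\sigma^2$. Define the affine function

$$\mathcal L(u)=\frac1{A_N}\sum_tt\big[\varphi(q_t)+\langle\nabla\varphi(q_t),u-q_t\rangle\big]\le\varphi(u).$$

There is a random variable $\mathcal E$ with $\mathbb E\mathcal E\le3\sigma^2NA_N/(2\gamma)$ such that, simultaneously for all $u$,

$$\begin{aligned}A_N\varphi(x_N)+\sum_tt\langle p_t,z_t-u\rangle\le{}&A_N\mathcal L(u)+\gamma\|u-z_0\|^2+\mathcal E\\&+\sum_t\frac{t\mu_t}2\big(\|u-y_t\|^2-\|z_t-y_t\|^2-\|z_t-u\|^2\big).\end{aligned}$$

The proof is in Appendix D. In our applications all iterates have finite second moments, because the gradients are Lipschitz.

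### 6.1 The Method for Bounded Gradient Heterogeneity

Work in $(\mathbb R^d)^M$ with the inner product $\langle x,x'\rangle=\frac1M\sum_m\langle x^m,x'^m\rangle$. Let $\varphi(x)=\frac1M\sum_mF_m(x^m)$. This function is convex and $H$-smooth, with gradient $(\nabla F_m(x^m))_m$. Let $\Pi$ be the orthogonal projection that subtracts from each $x^m$ the average over machines.

Put $N=KR$ and

$$\gamma=4H+\frac{\sigma N^{3/2}}B,\qquad\mu=\frac{\zeta KN}B,\qquad\nu=\frac\mu{K^2N^2}.$$

Round $r$ consists of the steps $t\in I_r=\{(r-1)K+1,\dots,rK\}$. Define

$$W_r=\sum_{t\in I_r}t\le KN,\qquad\bar z_r=\frac1{W_r}\sum_{t\in I_r}tz_t,\qquad S_r=\sum_{i=1}^rW_i\Pi\bar z_i,$$

with $z_0=\bar z_0=S_0=0$. In round $r$, run (4) with

$$y_t=\bar z_{r-1},\qquad\mu_t=\frac\mu{W_r},\qquad p_t=\nu(S_{r-1}+W_r\Pi\bar z_{r-1}),\qquad d_t=(g_m(q_t^m;\xi))_m+p_t.$$

These steps separate across machines, since $p_t$ depends only on earlier rounds. The output is $\hat x=\frac1M\sum_mx_N^m$.

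**Theorem 6.2.** If $\zeta<\infty$, this method satisfies

$$\mathbb EF(\hat x)-F^*\le\frac{8HB^2}{K^2R^2}+\frac{4\sigma B}{\sqrt{KR}}+\frac{2\zeta B}R.$$

*Proof.* Apply Lemma 6.1 with $u=(x^*,\dots,x^*)$, where $x^*$ minimizes $F$ and $\|x^*\|\le B$. Write $\Delta_r=\bar z_r-\bar z_{r-1}$. By Jensen's inequality, the anchor terms of round $r$ sum to at most

$$\frac\mu2\big(\|u-\bar z_{r-1}\|^2-\|u-\bar z_r\|^2-\|\Delta_r\|^2\big).$$

In round $r$, the vector $p_t=\nu(S_r-W_r\Pi\Delta_r)$ lies in the range of $\Pi$, while $\Pi u=0$. Hence

$$\sum_{t\in I_r}t\langle p_t,z_t-u\rangle=\nu\langle S_r-W_r\Pi\Delta_r,\ S_r-S_{r-1}\rangle\ge\frac\nu2\big(\|S_r\|^2-\|S_{r-1}\|^2-W_r^2\|\Delta_r\|^2\big).$$

Since $\nu W_r^2\le\mu$, the terms in $\Delta_r$ can be dropped when these bounds are combined. Also $S_R=A_N\Pi x_N$. Summing over rounds gives

$$\varphi(x_N)-F^*+\frac{\nu A_N}2\|\Pi x_N\|^2\le\frac{(\gamma+\mu/2)B^2+\mathcal E}{A_N}.\tag{5}$$

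The vectors $x_N^m-\hat x$ sum to zero. So convexity and the Cauchy–Schwarz inequality give

$$\varphi(x_N)\ge F(\hat x)+\frac1M\sum_m\langle\nabla F_m(\hat x)-\nabla F(\hat x),\ x_N^m-\hat x\rangle\ge F(\hat x)-\zeta\|\Pi x_N\|.$$

Insert this into (5), and for $\zeta>0$ use $\zeta a-\nu A_Na^2/2\le\zeta^2/(2\nu A_N)$. With our choice of $\mu$ and $\nu$,

$$\mathbb EF(\hat x)-F^*\le\frac{\gamma B^2}{A_N}+\frac{3\sigma^2N}{2\gamma}+\frac{\zeta BKN}{A_N}.$$

For $\zeta=0$ the same bound follows directly. Substituting $\gamma$ and $A_N\ge N^2/2$ completes the proof. ∎

### 6.2 The Method for Bounded Hessian Heterogeneity

Let $I=\lfloor(R+1)/3\rfloor$, so that $I\ge R/4$, and put

$$\mu=\frac{8H}{K^2}+5\tau+\frac{\sigma I^{3/2}}{B\sqrt K}.$$

Start from $\hat x_0=w_0=0$. Stage $i=1,\dots,I$ has center $y=(A_{i-1}\hat x_{i-1}+iw_{i-1})/A_i$ and takes three rounds.

1. Each machine averages $K$ answers at $y$ to get $\bar g_m$. Set $c=\frac1M\sum_m\bar g_m-\bar g_1$.
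2. Machine 1 runs $K$ steps of (4) with $z_0=y_t=y$, $\mu_t=\mu$, $\gamma=A_K\mu$ and $d_t=g_1(q_t;\xi)+c$. Set $\hat x_i=x_K$.
3. Every machine queries $q_1,\dots,q_K$ afresh. Set
$$\hat g_i=\frac1{MA_K}\sum_{m,t}t\,g_m(q_t;\xi),\qquad w_i=w_{i-1}-\frac i{12\mu}\hat g_i.$$

The output is $\hat x_I$. The third round of the last stage is needed only in the analysis, so $3I-1\le R$ rounds suffice. Replaying the whole local trajectory in the third round avoids having to make a local gradient small.

**Theorem 6.3.** If $\tau<\infty$, this method satisfies

$$\mathbb EF(\hat x_I)-F^*\le\frac{96HB^2}{K^2I^2}+\frac{17\sigma B}{\sqrt{KI}}+\frac{60\tau B^2}{I^2}.$$

*Proof.* Consider stage $i$. The error $\Delta=c-\nabla(F-F_1)(y)$ satisfies

$$\mathbb E\|\Delta\|^2\le\frac{\sigma^2}K\Big[\Big(1-\frac1M\Big)^2+\frac{M-1}{M^2}\Big]\le\frac{\sigma^2}K.$$

Since $\gamma\ge4H$, Lemma 6.1 applies to the second round with $\varphi=F$ and $p_t=c-\nabla(F-F_1)(q_t)$. Denote its affine function by $\mathcal L_i$. We have

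$$\langle p_t,u-z_t\rangle-\frac\mu2\|z_t-u\|^2\le\frac{\|p_t\|^2}{2\mu}\le\frac{\|\Delta\|^2+\tau^2\|q_t-y\|^2}\mu.$$

The weighted Hardy inequality [22, Chapter IX] states that, for nonnegative numbers $\alpha_t$,

$$\sum_tt\Big(\frac1{A_t}\sum_{j\le t}j\alpha_j\Big)^2\le4\sum_tt\alpha_t^2.$$

It gives $\sum_tt\|x_t-y\|^2\le4\sum_tt\|z_t-y\|^2$. Now $q_1=y$. For $t\ge2$, the point $q_t$ is a convex combination of $x_{t-1}$ and $z_{t-1}$, and $t\le2(t-1)$. Therefore

$$\sum_tt\|q_t-y\|^2\le10\sum_tt\|z_t-y\|^2.$$

As $10\tau^2/\mu\le\mu/2$, the terms $-\frac{t\mu}2\|z_t-y\|^2$ in Lemma 6.1 absorb the terms in $\tau$. We conclude that, simultaneously for all $u$,

$$F(\hat x_i)\le\mathcal L_i(u)+\frac{3\mu}2\|u-y\|^2+\delta_i,\tag{6}$$

where $\delta_i=\|\Delta\|^2/\mu+\mathcal E/A_K$ and $\mathbb E\delta_i\le4\sigma^2/(\mu K)$.

Take $u=(A_{i-1}\hat x_{i-1}+iw_i)/A_i$ in (6). Since $\mathcal L_i$ is affine, $\mathcal L_i\le F$ and $i^2\le2A_i$,

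$$A_i(F(\hat x_i)-F^*)\le A_{i-1}(F(\hat x_{i-1})-F^*)+i\langle\nabla\mathcal L_i,w_i-x^*\rangle+3\mu\|w_i-w_{i-1}\|^2+A_i\delta_i.$$

Let $\eta_i=\hat g_i-\nabla\mathcal L_i$. Given the first two rounds of the stage and everything before them, $\eta_i$ has mean zero and second moment at most $\sigma^2K/(MA_K)\le\sigma^2/K$. The update of $w_i$ and Young's inequality give

$$\begin{aligned}i\langle\nabla\mathcal L_i,w_i-x^*\rangle\le{}&6\mu\big(\|w_{i-1}-x^*\|^2-\|w_i-x^*\|^2\big)-3\mu\|w_i-w_{i-1}\|^2\\&+\frac{i^2\|\eta_i\|^2}{12\mu}-i\langle\eta_i,w_{i-1}-x^*\rangle.\end{aligned}$$

Combine the last two inequalities, sum over $i$, and take expectations. Both $\sum_ii^2$ and $\sum_iA_i$ are at most $IA_I$, so

$$\mathbb EF(\hat x_I)-F^*\le\frac{12\mu B^2}{I^2}+\frac{5I\sigma^2}{\mu K}.$$

Substituting $\mu$ proves the theorem. ∎

### 6.3 Proof of Theorem 5.1

Only the upper bound remains. If $\sigma B/\sqrt{MKR}\ge HB^2$, output $0$, whose error is at most $HB^2/2$.

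Otherwise, consider the last term of (2). If it equals $HB^2/R^2$, use accelerated minibatch SGD. This is (4) with $\varphi=F$, $N=R$, $z_0=0$ and $\mu_t=0$, where $d_t$ averages the $MK$ answers of round $t$ at $q_t$. Lemma 6.1, with variance $\sigma^2/(MK)$ and $\gamma=4H+\sigma R^{3/2}/(B\sqrt{MK})$, bounds its error by $8HB^2/R^2+4\sigma B/\sqrt{MKR}$.

In the remaining case, use Theorem 6.2 if $\zeta B/R\le\tau B^2/R^2$, and Theorem 6.3 if not. ∎

## 7 Concluding Remarks

We have determined the min-max error of Problem (1), up to absolute constants, under both common notions of heterogeneity. Partitioning the links of a chain gives the cost of heterogeneity, and partitioning the coordinates of each link gives the cost of noise. Several questions lie outside our results.

- The oracle of Section 5.2 is not the gradient of a smooth sample loss. Whether that extra structure improves the rate, a question raised in [2], is not settled here.
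- We assume that all machines take part in every round. Under client sampling, the $n$-group partition of [1] is a natural source of lower bounds.
- Our instances have dimension polynomial in $M$, $K$ and $R$. We do not treat fixed dimension or strongly convex objectives.

## Appendix A. Proof of Lemma 2.2

Part 1 is Markov's inequality applied to $\mathbb E\langle u,v\rangle^2=\|u\|^2/D$.

For part 2, condition on the first $i-1$ inner products. By induction, the component of $v$ orthogonal to $w_1,\dots,w_{i-1}$ is uniform on a sphere in that orthogonal complement. So the conditional law of $\langle w_i,v\rangle$ does not depend on the choice of $w_i$. The $q$ inner products are therefore distributed as the first $q$ coordinates of $v$.

Their sum of squares has the law $\mathrm{Beta}(q/2,(D-q)/2)$. Its mean is $q/D\le3/8$, and its variance is

$$\frac{2q(D-q)}{D^2(D+2)}\le\frac1{2D}.$$

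Chebyshev's inequality with deviation $1/8$ gives the claim. ∎

## Appendix B. Proofs for Section 4

We first record a bound on the wall. Let $u_j^\perp=u_j-s_jv_j$. Every unit vector orthogonal to $v_j$ lies in $C_j$, so $h_{C_j}(u_j)\ge\|u_j^\perp\|-\frac12$. If block $j$ is unaligned, then $s_j\le\|u_j^\perp\|$, and hence

$$h_{C_j}(u_j)\ge s_j-\tfrac12.\tag{7}$$

### B.1 Proof of Proposition 4.2

*Part 1.* The function $\Phi(a,b)=a+\psi(b-a)$ is jointly convex and nondecreasing in each argument. Since $a_j$ is convex and $b_j$ is affine, $\ell_j=\Phi(a_j,b_j)$ is convex. With $\pi=\psi'(b_j-a_j)\in[0,1]$,

$$\nabla\ell_j=(1-\pi)\,(P_{C_j}u_j,\ \theta P_{\mathbb B}u_{j+1})+\pi\,(v_j,\ -v_{j+1}).\tag{8}$$

Both blocks have norm at most $1$. Moreover, $\|\nabla b_j-\nabla a_j\|\le\sqrt8$, so $\pi$ is $\sqrt8$-Lipschitz. For two points $x,x'$,

$$\nabla\ell_j(x)-\nabla\ell_j(x')=(1-\pi(x))\big(\nabla a_j(x)-\nabla a_j(x')\big)+\big(\pi(x)-\pi(x')\big)\big(\nabla b_j-\nabla a_j(x')\big).$$

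As $a_j$ is $1$-smooth, $\ell_j$ is $9$-smooth. The end links are convex and $1$-smooth, with gradients of norm at most $1$. Links of equal parity act on disjoint blocks, which proves part 1.

*Part 2.* Replace each $u_j$ by $\bar s_jv_j$, where $\bar s_j$ is the projection of $s_j$ onto $[0,4T]$. We show that no link increases.

For $C\in\{\mathbb B,C_j\}$, the function $h_C$ is invariant under $u_j^\perp\mapsto-u_j^\perp$. By convexity, $h_C(s_jv_j)\le h_C(u_j)$. The point $\bar s_jv_j$ lies between $0$ and $s_jv_j$, and $0$ minimizes $h_C$, so $h_C(\bar s_jv_j)\le h_C(s_jv_j)$. Thus no wall increases, and neither does $\ell_T$. Clearly $\ell_0$ does not increase.

Since $a_j\ge0$, we can write $\ell_j=\Phi(a_j,\max\{s_j-s_{j+1},0\}-1)$. Projection onto an interval does not increase $\max\{s_j-s_{j+1},0\}$. Monotonicity of $\Phi$ now handles the inner links.

Hence $G$ attains its minimum on the compact set $\{u_j=s_jv_j,\ 0\le s_j\le4T\}$, whose points have norm at most $4T^{3/2}$.

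*Part 3.* At the point with $u_j=4Tv_j$ for all $j$, we have $\ell_0=0$ and $b_j=-1$. So $\ell_j=a_j\le8T\theta=1$ for $1\le j<T$, and also $\ell_T\le1$. Hence $\min G\le T$.

If block $T$ is unaligned at $x$, then (7) and $\psi(t)\ge t-\frac12$ give

$$G(x)\ge\Big(4T-s_1-\frac12\Big)+\sum_{j=1}^{T-1}\Big(s_j-s_{j+1}-\frac32\Big)+\Big(s_T-\frac12\Big)\ge\frac{5T}2.\qquad∎$$

### B.2 Proof of Lemma 4.3

Suppose block $j$ is unaligned and block $j+1$ is cold. Then

$$\theta h_{\mathbb B}(u_{j+1})\ge\theta\|u_{j+1}\|-\frac\theta2\ge-s_{j+1}-\frac12.$$

Adding (7) gives $a_j\ge b_j$. So $\pi=0$ in (8), and $\nabla\ell_j=(P_{C_j}u_j,\theta P_{\mathbb B}u_{j+1})$.

If block $j$ is itself cold, then $P_{\mathbb B}u_j\in C_j$, so $P_{C_j}u_j=P_{\mathbb B}u_j$. This also applies to $\nabla\ell_T=P_{C_T}u_T$. These facts prove the claims for $j\ge k$. For $j<k$ the claim holds by definition. ∎

## Appendix C. Proof of Lemma 5.4

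For the first bound, take $T=KR+1$ and $\lambda=H\beta^2/18$. Give every machine exact gradients of (3). Assign level $t=(r-1)K+k$ to the $k$-th query of round $r$, and let its ideal answer be $\sum_j\nabla^{[t]}\ell_j$.

This query uses only answers of level less than $t$, so in the ideal run it is independent of $v_t$. By Lemma 2.2(1), block $t$ is unaligned at every such query, except with total probability $2MKR/D<1/12$. Lemmas 4.3 and 4.4 give $\mathfrak m\ge\lambda T=HB^2/(288T^2)$.

For the second bound, assume $\sigma>0$ and let $\lambda=\min\{H,\sigma/(2B\sqrt{MKR})\}$. Give all machines the same function $\frac\lambda2(x\mp B)^2$ on $\mathbb R$, with a uniformly random sign, and add $N(0,\sigma^2)$ noise to the derivative.

By the chain rule, the Kullback–Leibler divergence between the two transcript laws is $2MKR\lambda^2B^2/\sigma^2\le\frac12$. By Pinsker's inequality, their total variation distance is at most $\frac12$. So with probability at least $\frac14$, the output is at distance at least $B$ from the minimizer. The expected error is at least $\lambda B^2/8$. ∎

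## Appendix D. Proof of Lemma 6.1

We have $x_t-q_t=(t/A_t)(z_t-z_{t-1})$ and $t^2\le2A_t$. Smoothness at $q_t$, followed by convexity, gives

$$A_t\varphi(x_t)\le A_{t-1}\varphi(x_{t-1})+t\big[\varphi(q_t)+\langle\nabla\varphi(q_t),z_t-q_t\rangle\big]+H\|z_t-z_{t-1}\|^2.$$

Summing over $t$,

$$A_N\varphi(x_N)\le A_N\mathcal L(u)+\sum_tt\langle d_t-p_t-e_t,z_t-u\rangle+H\sum_t\|z_t-z_{t-1}\|^2.\tag{9}$$

The optimality condition for $z_t$ yields

$$\begin{aligned}t\langle d_t,z_t-u\rangle={}&\frac{t\mu_t}2\big(\|u-y_t\|^2-\|z_t-y_t\|^2-\|z_t-u\|^2\big)\\&+\frac\gamma2\big(\|u-z_{t-1}\|^2-\|u-z_t\|^2-\|z_t-z_{t-1}\|^2\big).\end{aligned}$$

Write $u-z_t=(u-z_0)+(z_0-z_{t-1})+(z_{t-1}-z_t)$. Young's inequality gives

$$\sum_tt\langle e_t,u-z_t\rangle\le\frac\gamma2\|u-z_0\|^2+\frac\gamma4\sum_t\|z_t-z_{t-1}\|^2+\mathcal E,$$

where

$$\mathcal E=\frac1{2\gamma}\Big\|\sum_tte_t\Big\|^2+\frac1\gamma\sum_tt^2\|e_t\|^2+\sum_tt\langle e_t,z_0-z_{t-1}\rangle.$$

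Substitute both relations into (9). The coefficient of $\sum_t\|z_t-z_{t-1}\|^2$ is $H-\gamma/4\le0$, and the terms $\|u-z_t\|^2$ with coefficient $\gamma/2$ telescope. This proves the stated inequality.

Finally, $\mathcal E$ does not depend on $u$. Since the $e_t$ are martingale differences,

$$\mathbb E\mathcal E\le\frac{3\sigma^2}{2\gamma}\sum_tt^2\le\frac{3\sigma^2NA_N}{2\gamma}.\qquad∎$$
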